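# How much of an outgoing gravitational wave can a Schwarzschild field scatter back?

Claude

*Autonomous unpublished manuscript*

**Abstract.** An initially outgoing pulse of even-parity quadrupole radiation, located outside a sphere of radius $a$ in the Schwarzschild spacetime, loses part of its energy to backscattering. We prove that the largest possible lost fraction is $K(2m/a)^2+O(m^3/a^3)$. The constant $K$ is given by the norm of an explicit integral operator, and $0.0275<K<0.0285$. Earlier upper bounds had the coefficients $54.5$ and $55/2$. We also prove the bound $m^2/(a-2m)^2$, which has no remainder term and is nontrivial everywhere outside the photon sphere. For narrow pulses we find the optimal dependence on the width. The largest lost fraction tends to one as $a$ approaches the horizon.

## I. Introduction

Waves in a curved spacetime do not propagate only along null cones [1,2]. For gravitational radiation the size of this effect was examined by Price, Pullin and Kundu [3]. Bounds that depend only on the energy and position of a pulse were first found for scalar and electromagnetic fields [4]. Malec and Schäfer [5] extended them to even-parity quadrupole waves. Let $\kappa(a)$ be the supremum of the fraction of energy that an outgoing pulse, supported outside $R=a$, loses through the outgoing null cone from $a$. Their theorem reads

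$$
\kappa(a)\le 54.5\,(2m/a)^2+O(m^3/a^3),
$$

and it is informative for $a\gtrsim15m$.

Karkowski, Malec and Świerczyński [6] found numerical examples lying about three orders of magnitude below this bound. In [7] they stated it with the coefficient $55/2$, the best explicit value known to us. They conjectured there that the coefficient can be brought below $4$. They also expected a nontrivial estimate for $a>4m$, and a loss approaching 100% for compact pulses at the horizon. The function $\kappa(a)$ was then studied numerically, as an eigenvalue problem, for $a$ equal to a few $m$ [8,9].

This paper determines the optimal coefficient and confirms all three predictions. The main results are

$$
\kappa(a)=K\Big(\frac{2m}{a}\Big)^2+O\Big(\frac{m^3}{a^3}\Big),\quad 0.0275<K<0.0285,
\qquad\text{and}\qquad
\kappa(a)\le\Big(\frac{m}{a-2m}\Big)^2 .
$$

The splitting of the solution and the energy inequality for its scattered part are taken from [5,6]. The calculation of $K$ uses a conservation law of the Newman–Penrose type [10]. Outgoing solutions accurate to first order in $m$ have been constructed, for other purposes, by Bardeen and Press [2] and by Buchman and Sarbach [11].

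Sec. II fixes the notation, and Sec. III contains two lemmas. Sec. IV gives the bound without remainder, together with its odd-parity and electromagnetic versions. The optimal constant is found in Sec. V and evaluated in the Appendix. Sec. VI treats narrow pulses, and Sec. VII treats pulses that start near the horizon.

## II. Formalism

We put $G=c=1$ and write the line element as

$$
ds^2=-\eta\,dt^2+\eta^{-1}dR^2+R^2d\Omega^2,\qquad \eta=1-z,\qquad z=2m/R .
$$

Let $x$ be a tortoise coordinate, $dx=dR/\eta$, and let $x_a$ be its value at $R=a>2m$. The null coordinates are $s=x-t$ and $v=x+t$. The quadrupole Zerilli equation [12], in the form used in [5], is

$$
\mathcal L\Psi\equiv(\partial_t^2-\partial_x^2+V)\Psi=0,\qquad
V=\frac{\eta}{R^2}\,(6\eta+z^2\omega),\qquad
\omega=\frac{63}{8}\,\frac{1+z/2}{(1+3z/4)^2}. \tag{2.1}
$$

Following [5], we call initial data outgoing if they agree at $t=0$ with those of

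$$
\tilde\Psi=\Psi_0(s)+\frac{\Psi_1(s)}{R}+\frac{\Psi_2(s)}{R^2},\qquad
\partial_t\Psi_1=3\Psi_0,\qquad \partial_t\Psi_2=\Psi_1-m\,\partial_t\Psi_1 . \tag{2.2}
$$

The functions $\Psi_i$ are smooth, with compact support in $[x_a,\infty)$. Put $f=(\Psi_2+m\Psi_1)/3$. Then

$$
\Psi_0=f'',\qquad \Psi_1=-3f',\qquad \Psi_2=3(f+mf').
$$

Conversely, every smooth $f\ne0$ with compact support in $[x_a,\infty)$ defines such a pulse. We describe it by

$$
g=f''',\qquad f(s)=\frac12\int_{x_a}^s(s-y)^2g(y)\,dy,\qquad N^2=2\|g\|^2 . \tag{2.3}
$$

A norm without a subscript is always the $L^2$ norm. The admissible $g$ are dense in $L^2(x_a,\infty)$, because a function orthogonal to all of them is a square integrable polynomial and hence zero.

Write $\Psi=\tilde\Psi+\delta$. The function $\delta$ has zero initial data and solves $\mathcal L\delta=-S$, where $S=\mathcal L\tilde\Psi$. Differentiation of (2.2) gives

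$$
S=c_2f''+c_1f'+c_0f,\qquad
c_2=\frac{(2m)^2\eta\,\omega}{R^4},\quad
c_1=\frac{2m\,\eta A}{R^4},\quad
c_0=\frac{2m\,\eta\,(6+3z\omega)}{R^5}, \tag{2.4}
$$

with $A=9+3z-3z\omega+\tfrac32z^2\omega$. Since $(1+z/2)(1+z)\le(1+3z/4)^2$, we have

$$
\omega\le\frac{63}{8(1+z)},\qquad
A\ge 9+3z-\frac{24z}{1+z}=\frac{3(1-z)(3-z)}{1+z}>0 . \tag{2.5}
$$

Let $\Gamma_a$ be the outgoing cone $s=x_a$, $t\ge0$. The initial energy and the energy diffused through $\Gamma_a$ are

$$
E=\int_{x_a}^\infty(\Psi_t^2+\Psi_x^2+V\Psi^2)\big|_{t=0}\,dx,\qquad
\delta E_a=\int_{\Gamma_a}\big[(\Psi_t+\Psi_x)^2+V\Psi^2\big]dt . \tag{2.6}
$$

These are the quantities $E(a,0)$ and $\delta E_a$ of [5]. Since $\tilde\Psi$ vanishes on $\Gamma_a$, one may replace $\Psi$ by $\delta$ in the second integral. We define $\kappa(a)=\sup_f\delta E_a/E$. Energy conservation gives $\kappa(a)\le1$.

Below, $C$ and the constants implied by $O(\cdot)$ are absolute unless stated otherwise.

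## III. Energy estimates

The first lemma removes the need to bound $\Psi_0,\Psi_1,\Psi_2$ in terms of $E$.

**Lemma 1.** Let $\Sigma=\int_0^\infty\|S(\cdot,t)\|\,dt$. Then

$$
\frac{\delta E_a}{E}\le\frac{\Sigma^2}{N^2},\qquad |\sqrt E-N|\le\Sigma . \tag{3.1}
$$

**Proof.** For a function $\phi$ defined on and outside $\Gamma_a$, put

$$
\|\phi\|_T^2=\int_{\Gamma_a,\,t\le T}\big[(\phi_t+\phi_x)^2+V\phi^2\big]dt
+\int_{x_a+T}^\infty(\phi_t^2+\phi_x^2+V\phi^2)\big|_{t=T}\,dx .
$$

Let $\langle\cdot,\cdot\rangle_T$ be the associated bilinear form. An integration by parts gives

$$
\frac{d}{dT}\|\phi\|_T^2=2\int_{x_a+T}^\infty\phi_t\,\mathcal L\phi\,dx .
$$

Thus $\|\Psi\|_T^2=E$. If $\phi$ has zero initial data, the Schwarz inequality yields

$$
\|\phi\|_T\le\int_0^T\|\mathcal L\phi(\cdot,t)\|_{L^2(x_a+t,\infty)}\,dt . \tag{3.2}
$$

In particular $\|\delta\|_T\le\Sigma$. As $T\to\infty$ the support of $\tilde\Psi$ moves to infinity, so $\|\tilde\Psi\|_T\to N$. The triangle inequality now gives the second claim.

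Let $\delta E_a(T)$ be the part of $\delta E_a$ that comes from $t\le T$. For every real $\lambda$, the functions $\Psi$ and $\Psi-\lambda\tilde\Psi$ agree on $\Gamma_a$. Therefore

$$
\begin{aligned}
\|\tilde\Psi\|_T^2\;\delta E_a(T)
&\le\|\tilde\Psi\|_T^2\min_\lambda\|\Psi-\lambda\tilde\Psi\|_T^2
=\|\Psi\|_T^2\|\tilde\Psi\|_T^2-\langle\Psi,\tilde\Psi\rangle_T^2\\
&=\|\Psi\|_T^2\min_\lambda\|\tilde\Psi-\lambda\Psi\|_T^2\le E\,\Sigma^2 .
\end{aligned}
$$

The last step takes $\lambda=1$. Letting $T\to\infty$ proves the first claim. ∎

By (2.3), the source is a superposition

$$
S(x,t)=\int_{x_a}^\infty g(y)\,\sigma_{y+t}(x)\,dy . \tag{3.3}
$$

Here $\sigma_{x_0}(x)$ vanishes for $\xi\equiv x-x_0<0$, and it equals $c_2+c_1\xi+c_0\xi^2/2$ for $\xi>0$.

**Lemma 2.** Use units $2m=1$. Let $R_0\ge3/2$ be the radius corresponding to $x_0$, and put $\zeta=1/(R_0-1)$. Then

$$
\|\sigma_{x_0}\|\le R_0^{-5/2}\Big(\frac32+\zeta\Big). \tag{3.4}
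$$

**Proof.** Put $X=z\xi$, $z_0=1/R_0$ and $\tau=z/z_0\in(0,1)$. By (2.4), $\sigma_{x_0}=\eta z^3B$, where

$$
\begin{aligned}
B&=z\omega+AX+\big(3+\tfrac32z\omega\big)X^2\\
&=9X+3X(X+z)+z\omega\big[1-3X+\tfrac32X(X+z)\big].
\end{aligned} \tag{3.5}
$$

The first line and (2.5) show that $B>0$. Since $|dx|=dz/(z^2\eta)$,

$$
\|\sigma_{x_0}\|^2=z_0^5\int_0^1\tau^4\,\eta B^2\,d\tau . \tag{3.6}
$$

We need three properties of $\xi=R-R_0+\ln\frac{R-1}{R_0-1}$.

i) Since $\xi\ge R-R_0$, we have $1-X\le\tau$.

ii) Concavity gives $\ln[2(R-1)]\le\ln6-1+(R-1)/3$. Together with $R_0\ge3/2$, this implies $\xi+1\le\frac43R+\ln6-\frac{11}6<\frac43R$. Thus $X+z\le4/3$.

iii) For $q\ge1$ one has $\ln q\le(q-1)/\sqrt q$. The Schwarz inequality gives $1+\sqrt{(R-1)(R_0-1)}\le\sqrt{RR_0}$. Hence

$$
\xi\le(R-R_0)\sqrt{\frac{RR_0}{(R-1)(R_0-1)}},
\qquad\text{that is,}\qquad
\sqrt\eta\,X\le\sqrt{1+\zeta}\,(1-\tau). \tag{3.7}
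$$

Properties i) and ii), inserted into the second line of (3.5), give

$$
B\le13X+z\omega(1-X)\le13X+z\omega\tau .
$$

The identity $(1+z)^2-8z(1-z)=(1-3z)^2$ and (2.5) imply $z\eta\omega^2\le63^2/8^3<(14/5)^2$. Therefore

$$
\sqrt\eta\,B\le13\sqrt{1+\zeta}\,(1-\tau)+\tfrac{14}5\sqrt{z_0}\;\tau^{3/2}.
$$

Insert this into (3.6) and use $z_0=\zeta/(1+\zeta)\le\sqrt\zeta/2$. We obtain

$$
z_0^{-5}\|\sigma_{x_0}\|^2\le\frac{169}{105}(1+\zeta)+\frac{112}{75}\sqrt\zeta+\frac{49}{50}z_0
\le1.61(1+\zeta)+2\sqrt\zeta\le2.11+3.61\,\zeta ,
$$

where the last step uses $2\sqrt\zeta\le\frac12+2\zeta$. The right side is less than $(\frac32+\zeta)^2$, because $\zeta^2-0.61\zeta+0.14$ has no real root. ∎

## IV. The diffused energy outside the photon sphere

Let $a\ge3m$, and keep the units $2m=1$. The right side of (3.4) is a derivative:

$$
R_0^{-5/2}\Big(\frac32+\frac1{R_0-1}\Big)=-\frac{d}{dx_0}\,\frac1{\sqrt{R_0}\,(R_0-1)} .
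$$

Apply the Minkowski inequality to (3.3), integrate over $t$, and then use the Schwarz inequality in $y$. This gives

$$
\Sigma\le\int_{x_a}^\infty\frac{|g(y)|\,dy}{\sqrt{R(y)}\,(R(y)-1)}
\le\|g\|\Big(\int_a^\infty\frac{dR}{(R-1)^3}\Big)^{1/2}=\frac{N}{2(a-1)} .
$$

In general units,

$$
\Sigma\le\frac{m}{a-2m}\,N . \tag{4.1}
$$

For $a<3m$ the factor $m/(a-2m)$ exceeds one, while $\kappa\le1$. Lemma 1 therefore yields the following result.

**Theorem 1.** For every $a>2m$ and every outgoing pulse supported in $R\ge a$,

$$
\frac{\delta E_a}{E}\le\Big(\frac{m}{a-2m}\Big)^2 . \tag{4.2}
$$

Combining (4.2) with $\kappa\le1$ gives $\kappa(a)\le\frac94(2m/a)^2$ in the whole exterior region.

The same proof covers the other two kinds of radiation considered in [7,9]. For odd-parity quadrupole waves,

$$
V=\frac{6\eta}{R^2}\Big(1-\frac mR\Big),\qquad
\tilde\Psi=f''-\frac{3f'}R+\frac{3f+\frac32mf'}{R^2},\qquad
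S=\frac{10m\eta}{R^5}\big(3f+\tfrac32mf'\big).
$$

Hence $B=\frac{15}2X(X+z/2)\le10X$ when $a\ge3m$. For dipole electromagnetic waves,

$$
V=\frac{2\eta}{R^2},\qquad \tilde\Psi=f''-\frac{f'}R,\qquad S=-\frac{6m\eta f'}{R^4},
$$

so that $|B|=3X$.

Lemma 1 applies to both cases, and (3.6), (3.7) hold for every $R_0>1$. If $|B|\le\gamma X$, they give

$$
\|\sigma_{x_0}\|^2\le\frac{\gamma^2}{105}\,z_0^5(1+\zeta)\le\frac{4\gamma^2}{945}\,z_0^5\Big(\frac32+\zeta\Big)^2 .
$$

Repeating the integration above, we find

$$
\kappa_{\rm odd}(a)\le\frac{20}{189}\Big(\frac{2m}{a-2m}\Big)^2\quad(a\ge3m),\qquad
\kappa_{\rm em}(a)\le\frac1{105}\Big(\frac{2m}{a-2m}\Big)^2\quad(a>2m). \tag{4.3}
$$

The leading coefficients given in [7] were $1.05$ and $0.3$.

## V. The optimal constant

We return to even parity. In this section and the next we use units $a=1$, choose $x_a=1$, and assume $\mu\equiv2m/a\le1/2$.

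To first order in $\mu$, the scattered wave should be $\mu\chi$, where $\chi$ has zero initial data and solves

$$
\Big(\partial_t^2-\partial_x^2+\frac6{x^2}\Big)\chi=-S_0,\qquad
S_0=\frac{9f'(s)}{x^4}+\frac{6f(s)}{x^5},\qquad x\ge1+t . \tag{5.1}
$$

We first compute the flux of $\chi$ exactly, and then bound the error.

By (2.3), $|f^{(j)}(s)|\le x^{5/2-j}\|g\|$ for $j=0,1,2$. Hence $\|S_0(\cdot,t)\|\le C\|g\|(1+t)^{-2}$. The inequality (3.2), with the potential $6/x^2$, then shows that the flux of $\chi$ through $\Gamma_a$ is finite and that

$$
\|\chi/x\|_{L^2(1+t,\infty)}\le C\|g\| \qquad\text{for all } t\ge0. \tag{5.2}
$$

Define $\mathcal K:L^2(1,\infty)\to L^2(-1,\infty)$ by $(\mathcal Kg)(v)=\int_1^\infty k(v,y)g(y)\,dy$, where

$$
k(v,y)=\begin{cases}\dfrac{2v-y}{y^3},&-1<v\le y,\\[2mm]
\dfrac{h(y/v)}{v^2},&v\ge y,\end{cases}
\qquad
h(q)=\frac{21}2-9q+\frac32q^2-\frac8{(1+q)^2}. \tag{5.3}
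$$

This kernel is square integrable, as shown in the Appendix. At $v=y$ both expressions have the value $y^{-2}$ and the $v$-derivative $2y^{-3}$.

**Lemma 3.** Let $\varphi(x)$ be the restriction of $\chi$ to $\Gamma_a$. Then

$$
\int_1^\infty\Big(\varphi'^2+\frac{6\varphi^2}{x^2}\Big)dx=\frac1{32}\,\|\mathcal Kg\|^2 . \tag{5.4}
$$

**Proof.** In null coordinates $x=(s+v)/2$, and (5.1) reads $\chi_{sv}=3\chi/(2x^2)+S_0/4$. Put

$$
Q=x^{-2}\partial_v^3(x^2\chi)=\chi_{vvv}+\frac3x\chi_{vv}+\frac3{2x^2}\chi_v .
$$

When $Q$ is differentiated in $s$ and the equation is used, all terms containing $\chi$ cancel. What remains is

$$
8\,\partial_sQ=2x^{-3}\partial_v^2(x^3S_0)=\frac{9f'(s)}{x^6}+\frac{18f(s)}{x^7}. \tag{5.5}
$$

On the initial surface $s=v$ we have $\chi_v=0$, $\chi_{vv}=-S_0/4$ and $\chi_{vvv}=-(\partial_tS_0+3\partial_xS_0)/8$. Hence

$$
8Q\big|_{s=v}=-\frac{18f''(v)}{v^4}+\frac{42f'(v)}{v^5}+\frac{54f(v)}{v^6}.
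$$

Integrate (5.5) from $s=v$ to $s=1$, and integrate the $f'$ term by parts. On $\Gamma_a$ this gives

$$
8Q=-\frac{18f''(v)}{v^4}+\frac{42f'(v)}{v^5}+\frac{45f(v)}{v^6}-5760\int_1^v\frac{f(s)\,ds}{(s+v)^7}.
$$

Now insert (2.3) and use

$$
5760\int_y^v\frac{(s-y)^2\,ds}{2(s+v)^7}=\frac{48}{(v+y)^4}-\frac3{v^4}-\frac{6(v-y)}{v^5}-\frac{15(v-y)^2}{2v^6}.
$$

The result is

$$
8Q=\int_1^v\Big[\frac{63}{v^4}-\frac{108y}{v^5}+\frac{30y^2}{v^6}-\frac{48}{(v+y)^4}\Big]g(y)\,dy
=\frac{d^2}{dv^2}\,\mathcal Kg . \tag{5.6}
$$

The last equality holds because the bracket equals $\partial_v^2k$ for $v>y$, while $k$ is linear in $v$ for $v<y$ and is $C^1$ across $v=y$.

On $\Gamma_a$ we have $v=2x-1$, so the range $v>-1$ corresponds to $x>0$. The function $\varphi$ vanishes at $x=1$ together with its first two derivatives. Extend it by zero to $0<x<1$, and set

$$
\psi=\varphi'+\frac{2\varphi}x,\qquad Y(x)=\tfrac18(\mathcal Kg)(2x-1).
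$$

The left side of (5.4) equals $\int_0^\infty\psi^2dx$. Indeed, the two integrands differ by $(2\varphi^2/x)'$, and $\varphi'\in L^2$ implies $\varphi^2/x\to0$ at infinity.

Equation (5.6) states that $(x^2\psi)''=2x^2Y''$. This holds also for $0<x<1$, where both sides vanish. Two integrations from $x=0$ give

$$
\frac\psi2=Y+\frac2x\int_0^xY(r)\,dr-\frac6{x^2}\int_0^xrY(r)\,dr .
$$

The operator on the right is a Mellin convolution. It multiplies $x^p$ by

$$
1+\frac2{p+1}-\frac6{p+2}=\frac{p(p-1)}{(p+1)(p+2)} .
$$

This factor has modulus one on the line $\operatorname{Re}p=-1/2$. By the Plancherel theorem for the Mellin transform, the operator is an isometry of $L^2(0,\infty)$. Thus

$$
\int_0^\infty\psi^2dx=4\int_0^\infty Y^2dx=\frac1{32}\|\mathcal Kg\|^2 . \qquad ∎
$$

It remains to compare $\delta$ with $\mu\chi$. We have $x=R+\mu\ln\frac{R-\mu}{1-\mu}$, so that $R\le x\le2R$ and $x-R\le\mu\ln(2x)$. Equations (2.1) and (2.4), with the bounds on $f^{(j)}$, give

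$$
\Big|V-\frac6{x^2}\Big|\le C\mu\,\frac{\ln(2x)}{x^3},\qquad
|S-\mu S_0|\le C\mu^2\,\frac{\|g\|}{x^{5/2}} . \tag{5.7}
$$

The difference $e=\delta-\mu\chi$ has zero initial data and satisfies

$$
\mathcal Le=-(S-\mu S_0)-\mu\Big(V-\frac6{x^2}\Big)\chi .
$$

By (5.2) and (5.7),

$$
\|\mathcal Le\|_{L^2(1+t,\infty)}\le C\mu^2\|g\|\,\frac{\ln(2+2t)}{(1+t)^2}.
$$

This is integrable in $t$, so (3.2) yields $\|e\|_T\le C\mu^2\|g\|$ for all $T$.

By (5.7), replacing $6/x^2$ by $V$ changes the flux (5.4) by a factor $1+O(\mu)$. Consequently

$$
\delta E_a=\frac{\mu^2}{32}\|\mathcal Kg\|^2+O(\mu^3)\|g\|^2 .
$$

On the other hand, (3.1) and (4.1) give

$$
|\sqrt E-N|\le\mu N\le N/2 . \tag{5.8}
$$

Divide $\delta E_a$ by $E$, and recall that the admissible $g$ are dense in $L^2(1,\infty)$. With the bounds on $\|\mathcal K\|$ proved in the Appendix, we arrive at the main result.

**Theorem 2.** For $a\ge4m$, uniformly over all outgoing pulses supported in $R\ge a$,

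$$
\frac{\delta E_a}{E}=\frac{\|\mathcal Kg\|^2}{64\,\|g\|^2}\Big(\frac{2m}a\Big)^2+O\Big(\frac{m^3}{a^3}\Big). \tag{5.9}
$$

In particular,

$$
\kappa(a)=K\Big(\frac{2m}a\Big)^2+O\Big(\frac{m^3}{a^3}\Big),\qquad
K=\frac{\|\mathcal K\|^2}{64},\qquad 0.0275<K<0.0285 . \tag{5.10}
$$

Thus the theorem of [5] holds with $K$ in place of $54.5$, and it fails with any smaller coefficient.

## VI. Narrow pulses and the backscatter

Let $\kappa(a,b)$ be the supremum of $\delta E_a/E$ over pulses supported in $a\le R\le b$, and put $\Delta=(b-a)/a$. For small $\Delta$ and $m/a$, the strongest estimate of [5] is $(2m/a)^2\Delta^4$. Whether such criteria are sharp was left open in [6].

In the units of Sec. V, the support of $f$ lies in $[1,1+d]$, where $\Delta\le d\le2\Delta$. Assume $d\le1$, and put

$$
\Lambda=(\mu^2d^2+\mu d^3)\|g\| .
$$

Now $|f^{(j)}|\le d^{5/2-j}\|g\|$ for $j\le2$. The coefficient $c_2$ and its first two $x$-derivatives are $O(\mu^2x^{-4})$. The functions $c_1$, $c_1'$ and $c_0$ are $O(\mu x^{-4})$. It follows that $\Sigma\le C\Lambda/d$.

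By causality, $\delta$ vanishes for $s\ge1+d$. Integrating $\delta_x$ across the strip $1\le s\le1+d$ at fixed time, we get

$$
|\delta|\le\sqrt d\;\Sigma\le C\Lambda d^{-1/2}. \tag{6.1}
$$

The function $w=\delta_t+\delta_x$ vanishes at $t=0$ and satisfies $2\partial_sw=S+V\delta$ at fixed $v$. On $\Gamma_a$, therefore,

$$
w(v)=-\frac12\int_1^v(S+V\delta)\,ds .
$$

In this integral $x\ge v/2$, and the integrand is supported in an interval of length at most $d$. By (6.1), the term $V\delta$ contributes $O(\Lambda\sqrt d\,v^{-2})$. For the other term, integration by parts gives

$$
\int_1^vS\,ds=\big[c_2f'+(c_1-\tfrac12c_2')f\big]_{s=x=v}
+\int_1^v\big(\tfrac14c_2''-\tfrac12c_1'+c_0\big)f\,ds .
$$

The last integral and the term $c_2'f$ are $O(\Lambda\sqrt d\,v^{-2})$. So is the error made by replacing $c_j(v)$ with $c_j(1)$ in the bracket. Hence

$$
w(v)=-\tfrac12\big[c_2(1)f'(v)+c_1(1)f(v)\big]+O(\Lambda\sqrt d\,v^{-2}).
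$$

Since $w=2\partial_v\delta$, a further integration shows that $|\delta|\le C\Lambda\sqrt d$ on $\Gamma_a$. Insert these estimates into (2.6), and use $dt=dv/2$ and $\int ff'\,dv=0$. We obtain

$$
\sqrt{\delta E_a}=\Big[\frac{c_2(1)^2\|f'\|^2+c_1(1)^2\|f\|^2}{8}\Big]^{1/2}+O(\Lambda\sqrt d). \tag{6.2}
$$

By (2.4) and (2.5), the ratios $c_2(1)/\mu^2$ and $c_1(1)/\mu$ lie between positive absolute constants. The main term in (6.2) is therefore at most $C\Lambda$ for every pulse. For $f(s)=F((s-1)/d)$, with one fixed bump function $F$, it is at least $\Lambda/C$. The error term is then negligible for small $d$. Finally, $E$ is comparable to $\|g\|^2$ by (5.8). This proves the following theorem.

**Theorem 3.** There are absolute constants $C,\Delta_0>0$ such that, for $a\ge4m$ and $0<\Delta\le\Delta_0$,

$$
C^{-1}\le\frac{\kappa(a,b)}{(2m/a)^2\Delta^6+(2m/a)^4\Delta^4}\le C . \tag{6.3}
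$$

The bound of [5] is thus improved by a factor of order $\Delta^2+(2m/a)^2$, and this order cannot be improved.

## VII. Pulses that start near the horizon

A slowly varying wave coming from the horizon is reflected by the potential almost as by a mirror. We make this quantitative.

Use units $2m=1$ and the coordinate $x=R+\ln(R-1)$. Let $x_a=-D$, with $D$ large. For $x\le0$ we have $\eta\le e^x$ and $V\le Ce^x$. Fix a nonzero smooth function $F$ supported in $(-1,-1/2)$; the constants below may depend on this choice. Take

$$
f(s)=\sqrt D\,F(s/D),\qquad u=f''-\tfrac32f'+3f .
$$

The function $u$ is the value of $\tilde\Psi$ at $R=1$, and

$$
\sup|u'|+\int|u''|\,ds\le CD^{-1/2}. \tag{7.1}
$$

Define $\Phi=u(x-t)-u(-x-t)$ for $x\le0$, and $\Phi=0$ for $x\ge0$. Let $\mathcal E(t)$ be the energy of $e=\Psi-\Phi$ on the whole line. On the initial support $\eta\le e^{-D/2}$. Hence $\mathcal E(0)$ is exponentially small in $D$, and $E\to18\|F'\|^2>0$ as $D\to\infty$.

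The function $\Phi$ is continuous, and $\Phi_x$ jumps by $-2u'(-t)$ at $x=0$. The distribution $J=\mathcal L\Phi$ therefore acts on a function $\phi(x)$ by

$$
\langle J,\phi\rangle=2u'(-t)\,\phi(0)+\int_{-\infty}^0V\Phi\phi\,dx .
$$

For $x\le0$,

$$
|\Phi|\le2|x|\sup|u'|,\qquad \int_0^\infty|\Phi_t|\,dt\le2|x|\int|u''|\,ds . \tag{7.2}
$$

Since $V$ has a positive lower bound on $[0,1]$, we also have

$$
|e(x,t)|\le C\sqrt{1+|x|}\,\sqrt{\mathcal E(t)} . \tag{7.3}
$$

Adding the energy identities on the two half-lines gives $d\mathcal E/dt=-2\langle J,e_t\rangle$. After an integration by parts in time,

$$
\mathcal E(T)=\mathcal E(0)-2\big[\langle J,e\rangle\big]_0^T+2\int_0^T\langle J_t,e\rangle\,dt
\le\mathcal E(0)+CD^{-1/2}\sup_{t\le T}\sqrt{\mathcal E(t)} .
$$

The inequality follows from (7.1)–(7.3) and $V\le Ce^x$. Hence $\mathcal E(T)\le C/D$ for all $T$.

For $T>D$ the exterior of $\Gamma_a$ lies in $x>0$, where $\Psi=e$. The energy remaining there is at most $\mathcal E(T)$, so $E-\delta E_a\le C/D$. In general units $D=\ln\frac{2m}{a-2m}-\frac a{2m}$, and we obtain the last result.

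**Theorem 4.** There is an absolute constant $C$ such that, for $a$ sufficiently close to $2m$,

$$
\kappa(a)\ge1-\frac{C}{\ln[2m/(a-2m)]}. \tag{7.4}
$$

In particular, $\kappa(a)\to1$ as $a\to2m$.

## VIII. Conclusions

Far from the black hole, the largest backscattered fraction of an even-parity quadrupole pulse is asymptotic to $K(2m/a)^2$, with $K=0.028$ to two significant figures. This is about 2000 times smaller than the bound of [5], and about 1000 times smaller than that of [7]. Formula (5.9) gives the leading loss for each individual pulse.

Theorem 1 applies in the strong field as well. It limits the loss to 25% at $a=4m$ and to 83% at $a=3.1m$. The numerical maxima reported in [8] for these radii are about 4% and 16%. Theorems 1 and 4 together show that the best constant in a bound $\kappa(a)\le C(2m/a)^2$, valid for all $a>2m$, lies between $1$ and $9/4$.

All results concern the linear approximation and the lowest multipoles. We have not evaluated the constant in the remainder of (5.10), and we do not claim that the bounds (4.3) or the rate in (7.4) are optimal. A nontrivial upper bound on $\kappa(a)$ inside the photon sphere remains to be found.

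## Appendix

We prove that $1.761<\|\mathcal K\|^2<1.82$, which gives the bounds on $K$ in (5.10). All decimals below are values of closed expressions in $\ln2$ and square roots.

Put $\alpha=1/y$ and $G(\alpha)=y\,g(y)$. This identifies $L^2(1,\infty)$ isometrically with $L^2(0,1)$. For $|v|<1$,

$$
(\mathcal Kg)(v)=2v\int_0^1\alpha^2G\,d\alpha-\int_0^1\alpha G\,d\alpha . \tag{A1}
$$

Its components along the orthonormal functions $-1/\sqrt2$ and $\sqrt{3/2}\,v$ are $\sqrt2\int\alpha G\,d\alpha$ and $\sqrt{8/3}\int\alpha^2G\,d\alpha$.

For $v>1$, use the same isometry with $\beta=1/v$. The kernel becomes

$$
\Theta(\beta,\alpha)=\begin{cases}(\beta/\alpha)\,h(\beta/\alpha),&\beta<\alpha,\\
2(\alpha/\beta)^2-\alpha/\beta,&\beta>\alpha .\end{cases}
$$

The integrals $\int_0^1q^n(1+q)^{-2}dq$ for $n=2,3,4$ equal $\frac32-2\ln2$, $\;3\ln2-2$ and $\frac{17}6-4\ln2$. Also $\int_0^1q^2(1+q)^{-4}dq=\frac1{24}$. The moments $h_n=\int_0^1q^nh\,dq$ are therefore

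$$
h_2=16\ln2-\frac{209}{20},\qquad h_3=\frac{683}{40}-24\ln2,\qquad h_4=32\ln2-\frac{4589}{210},
$$

and

$$
\int_0^1q^2h^2dq=\frac{219}{28}-16\,(38-54\ln2)+\frac83=864\ln2-\frac{50191}{84}.
$$

i) The part (A1) contributes $\frac23+\frac8{15}$ to the squared Hilbert–Schmidt norm. The region $\beta>\alpha$ contributes $\frac1{15}$, and the region $\beta<\alpha$ contributes $\frac12\int_0^1q^2h^2dq$. Thus

$$
\|\mathcal K\|_{HS}^2=\frac{19}{15}+432\ln2-\frac{50191}{168}<1.9503 . \tag{A2}
$$

ii) Since $\Theta$ is homogeneous of degree zero,

$$
\int_0^1\!\!\int_0^1\beta^i\alpha^j\,\Theta\,d\alpha\,d\beta
=\frac1{i+j+2}\Big(h_{i+1}+\frac2{j+3}-\frac1{j+2}\Big). \tag{A3}
$$

In the domain take the orthonormal polynomials

$$
p_1=\sqrt3\,\alpha,\qquad p_2=\sqrt5\,(4\alpha^2-3\alpha),\qquad p_3=\sqrt7\,(15\alpha^3-20\alpha^2+6\alpha).
$$

In the range take the two functions listed after (A1), followed by $p_1(\beta),p_2(\beta),p_3(\beta)$. By (A1) and (A3), the matrix of $\mathcal K$ between these systems is

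$$
M=\begin{pmatrix}
0.81650&0&0\\
0.70711&0.18257&0\\
0.60527&0.10464&-0.07638\\
-0.46615&0.18069&0.05679\\
0.10762&-0.21508&0.07966
\end{pmatrix},
$$

with an error below $10^{-5}$ in each entry. The matrix $P=M^{T}M$ then satisfies

$$
P_{11}>1.761,\qquad 0.1385<P_{22}+P_{33}<0.1387,\qquad P_{12}^2+P_{13}^2<0.0114 .
$$

The first inequality gives $\|\mathcal K\|^2>1.761$.

iii) By the min-max principle, the second and third singular values of $\mathcal K$ are at least those of $M$. If $\lambda$ is the largest eigenvalue of $P$, it follows that

$$
\|\mathcal K\|^2\le\|\mathcal K\|_{HS}^2-(\operatorname{tr}P-\lambda).
$$

The lower right $2\times2$ block of $P$ has norm at most $P_{22}+P_{33}$, and $\lambda\ge P_{11}$. Eliminating this block from the eigenvalue equation gives

$$
\lambda-P_{11}\le\frac{P_{12}^2+P_{13}^2}{P_{11}-P_{22}-P_{33}}<0.0071 .
$$

Together with (A2), this yields

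$$
\|\mathcal K\|^2<1.9503-0.1385+0.0071<1.82 .
$$
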